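\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\repdim}{repdim}
\DeclareMathOperator{\gd}{gl.dim}

\newenvironment{Proof}[1][Proof]
{\par\noindent{\bf #1:}\ }{\hfill$\diamond$\par\medskip}

\title{{\sc On the representation dimension of $k[x,y]/(x^2,y^{2+n})$:
a short proof using Rees modules}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Auslander's representation dimension is bounded from above by exhibiting a
generator-cogenerator, and checking that a candidate works can be laborious.
T.\,Holm and W.\,Hu carried this out for the algebras $k[x,y]/(x^2,y^{2+n})$,
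over any field and for all $n\ge 0$, and found the value 3. In this note we
derive their theorem from a single short exact sequence. Our
generator-cogenerator is the sum of the quotients of the algebra by its
monomial ideals. Every module $M$ is approximated by its bigraded Rees module
$R(M)$, and the kernel of the approximation is $R(yM)\oplus xM$. The argument
is elementary linear algebra, with no case distinctions and no induction
on $n$.
\end{abstract}

\section{Introduction}

In his Queen Mary notes \cite{Auslander}, M.\,Auslander attached to each Artin
algebra its representation dimension, and proved that the values at most 2
characterize finite representation type. The invariant is never infinite, by a
theorem of O.\,Iyama \cite{Iyama}, and R.\,Rouquier \cite{Rouquier} showed that
it takes arbitrarily large values.

The smallest value available to a representation-infinite algebra is thus 3.
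The upper bound 3 holds for special biserial algebras \cite{EHIS} and for
torsionless-finite algebras (see \cite{Ringel}), and a recent preprint
\cite{CCWX} obtains it for all tame algebras over algebraically closed fields.
T.\,Holm and W.\,Hu established it for a family of local selfinjective algebras
which includes wild group algebras. Their result is the subject of this note.

\begin{Theorem}[Holm and Hu \cite{HH}] \label{mainthm}
For every field $k$ and every integer $n\ge 0$,
$$\repdim k[x,y]/(x^2,y^{2+n})=3.$$
\end{Theorem}

If $k$ has characteristic 2 and $g,h$ generate the two factors of
$C_2\times C_{2^m}$, then $x\mapsto g-1$, $y\mapsto h-1$ identifies
$k[x,y]/(x^2,y^{2^m})$ with the group algebra. This gives the application which
motivated their work.

\begin{Corollary}[\cite{HH}]
In characteristic 2 one has $\repdim k(C_2\times C_{2^m})=3$ for all $m\ge 1$.
\end{Corollary}

The proof in \cite{HH} is the only earlier one known to us. It passes to the
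quotient by the socle, using a result of \cite{EHIS}, and builds a
generator-cogenerator for that quotient from several families of modules. The
simple modules over its endomorphism ring are then resolved one family at a
time, in four cases for $n=0$ and fifteen cases for $n>0$.

We work over the algebra itself and use the direct sum $G$ of its quotients by
monomial ideals. All modules $M$ are resolved at once by the sequence
$$0\longrightarrow R(yM)\oplus xM\longrightarrow R(M)\longrightarrow M
\longrightarrow 0,$$
where $R(M)$ is the external direct sum of the spaces $x^iy^jM$. The first two
terms lie in $\add G$, essentially because two chains of subspaces always admit
a common adapted basis.

The choice of $G$ has several precedents. Auslander \cite{Auslander} used the
quotients by the powers of the radical to bound the representation dimension of
a selfinjective algebra by its Loewy length. The quotients by the ideals
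$(x^i,y^j)$ alone give the bound 4 for our algebras; this is the tensor product
construction of C.\,Xi \cite{Xi} and of P.\,A.\,Bergh and S.\,Oppermann
\cite[Theorem 3.2]{BO}. The duals of most summands of $G$ already occur in
\cite{HH}, as the modules called $U_i$, $X$ and $DA_i^j$ there. Graded analogues
of the summands, the single-source spread modules, serve as relative projectives
in persistence theory \cite{BBH}. Rees modules and the lemma on two chains are
classical. What we add is the sequence above, which replaces the case analysis.

Section \ref{Sec-defs} collects two standard lemmas, with proofs for
completeness. Theorem \ref{mainthm} is proved in Section \ref{Sec-main}.

\section{Bounding representation dimensions} \label{Sec-defs}

Let $A$ be a finite-dimensional algebra over a field $k$. Modules are
finite-dimensional, apart from the auxiliary space of polynomials in Section
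\ref{Sec-main}. We write $\add G$ for the class of direct summands of finite
direct sums of copies of a module $G$, and call $G$ a
{\em generator-cogenerator} if $\add G$ contains the projective and the
injective modules. The {\em representation dimension} $\repdim A$ is the least
value of $\gd\End_A(G)$ for such $G$.

\begin{Lemma}[Auslander \cite{Auslander}] \label{criterion}
Let $G$ be a generator-cogenerator for $A$, and put $\Gamma=\End_A(G)$.
\begin{enumerate}
\item[(a)] Suppose that every $A$-module $M$ admits an exact sequence
$0\to G_1\to G_0\to M\to 0$ with $G_0,G_1\in\add G$, such that every
homomorphism $G\to M$ lifts to $G_0$. Then $\gd\Gamma\le 3$.
\item[(b)] If $A$ has infinitely many non-isomorphic indecomposable modules,
then $\gd\Gamma\ge 3$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
As $G$ is a generator, the left exact functor $\Hom_A(G,-)$ is fully faithful.
It identifies $\add G$ with the projective right $\Gamma$-modules.

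(a) Any right $\Gamma$-module is the cokernel of $\Hom_A(G,f)$ for a morphism
$f$ in $\add G$. The kernel of this map is $\Hom_A(G,\ker f)$, which has
projective dimension at most 1 by the hypothesis for $M=\ker f$.

(b) Suppose that $\gd\Gamma\le 2$. Any module $M$ is the kernel of a map between
injective modules. So $\Hom_A(G,M)$ is the kernel of a map between projective
$\Gamma$-modules, and is therefore projective. Thus every $M$ lies in $\add G$,
which has only finitely many indecomposables up to isomorphism.
\end{Proof}

The second lemma is the linear algebra behind the Bruhat decomposition.

\begin{Lemma} \label{chains}
Given two chains of subspaces of a finite-dimensional vector space $V$, there is
a basis of $V$ which contains a basis of every member of either chain.
\end{Lemma}

\begin{Proof}
Choose bases $u_1,\dots,u_d$ and $e_1,\dots,e_d$ such that the members of the
first and of the second chain, respectively, are spanned by initial segments.
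For $v\ne 0$ let $\ell(v)$ be the largest $i$ such that $u_i$ occurs in $v$. By
Gaussian elimination, subtracting from each $e_j$ in turn a combination of its
predecessors, we can make the numbers $\ell(e_j)$ distinct. This does not change
the spans of the initial segments. Now, for each $r$, exactly $r$ of the $e_j$
satisfy $\ell(e_j)\le r$, and these form a basis of
$\langle u_1,\dots,u_r\rangle$.
\end{Proof}

\section{Proof of the main theorem} \label{Sec-main}

Fix $n\ge 0$ and put $\Lambda=k[x,y]/(x^2,y^{2+n})$. The {\em monomials}
$x^iy^j$ with $0\le i\le 1$ and $0\le j\le n+1$ form a basis of $\Lambda$, and a
{\em monomial ideal} is an ideal spanned by some of them. There are finitely
many such ideals, so we may define
$$G=\bigoplus_{I\text{ monomial ideal}}\Lambda/I .$$
The algebra $\Lambda$ is selfinjective, since the coefficient of $xy^{n+1}$ in a
product defines a non-degenerate associative bilinear form. The summand
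$\Lambda/0$ therefore makes $G$ a generator-cogenerator.

For a $\Lambda$-module $M$, let $M[s,t]$ be the space of polynomials in two
commuting variables with coefficients in $M$. We make it a $\Lambda$-module by
$$x*f=s\,xf,\qquad y*f=t\,yf,$$
where on the right $x$ and $y$ act on the coefficients. Multiplication by $s$
and by $t$ is $\Lambda$-linear for this action. The {\em Rees module} of $M$ is
the submodule generated by the constant polynomials,
$$R(M)=\bigoplus_{i,j\ge 0}(x^iy^jM)\,s^it^j\ \subseteq\ M[s,t].$$
It is finite-dimensional, and evaluation at $s=t=1$ is a surjective
$\Lambda$-homomorphism
$$\pi_M\colon R(M)\longrightarrow M .$$

\begin{Lemma} \label{rees}
For every $\Lambda$-module $M$ the following hold.
\begin{enumerate}
\item[(a)] $R(M)\in\add G$.
\item[(b)] Every homomorphism from a module in $\add G$ to $M$ lifts along
$\pi_M$.
\end{enumerate}
\end{Lemma}

\begin{Proof}
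(a) The kernels of the monomials acting on $M$ form two chains,
$$0\subseteq\ker y\subseteq\ker y^2\subseteq\cdots
\qquad\text{and}\qquad
\ker x\subseteq\ker xy\subseteq\ker xy^2\subseteq\cdots .$$
By Lemma \ref{chains}, some basis $B$ of $M$ contains a basis of each of these
kernels. For every monomial $\mu$, the non-zero vectors $\mu e$ with $e\in B$
then form a basis of $\mu M$. Hence the elements $\mu*e$, indexed by the pairs
$(\mu,e)$ with $\mu e\ne 0$, form a basis of $R(M)$. Grouping them according to
$e$ gives
$$R(M)=\bigoplus_{e\in B}\Lambda*e\ \cong\ \bigoplus_{e\in B}\Lambda/I_e,$$
where $I_e$ is the ideal spanned by the monomials which annihilate $e$.

(b) It is enough to lift a homomorphism $\Lambda/I\to M$ with $I$ a monomial
ideal. Let $m$ be the image of 1, and regard it as a constant polynomial in
$R(M)$. For each monomial $x^iy^j\in I$ we have
$(x^iy^j)*m=(x^iy^jm)s^it^j=0$. So $1\mapsto m$ also defines a homomorphism
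$\Lambda/I\to R(M)$, and this is a lift.
\end{Proof}

It remains to identify the kernel of $\pi_M$.
\medskip

\begin{Proof}[Proof of Theorem \ref{mainthm}]
{\bf (I) The upper bound.} Let $M$ be a $\Lambda$-module. Since $x^2=0$, the
submodule $xM$ is a module over $k[y]/(y^{2+n})$. It is therefore a direct sum
of modules $\Lambda/(x,y^j)$, and so lies in $\add G$. By Lemma \ref{rees}(b),
its identity map lifts to a homomorphism
$$\sigma\colon xM\longrightarrow R(xM).$$
Again because $x^2=0$, the polynomials in $R(xM)$ do not involve $s$. Thus
$\sigma(z)$ is a polynomial in $t$ alone, with value $z$ at $t=1$.

Inside $M[s,t]$, each of $R(yM)$, $tR(yM)$, $R(xM)$ and $sR(xM)$ is contained in
$R(M)$. So the formula
$$\varphi(f,z)=(t-1)f+(s-1)\sigma(z)$$
defines a $\Lambda$-homomorphism $\varphi$ in the sequence
\begin{equation} \label{seq}
0\longrightarrow R(yM)\oplus xM\stackrel{\varphi}{\longrightarrow}R(M)
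\stackrel{\pi_M}{\longrightarrow}M\longrightarrow 0 .
\end{equation}
We check that (\ref{seq}) is exact. Putting $s=t=1$ shows that
$\pi_M\varphi=0$. If $\varphi(f,z)=0$, then putting $t=1$ gives $(s-1)z=0$; so
$z=0$, and then $f=0$. Thus $\varphi$ is injective. We know that $\pi_M$ is
surjective. Finally, the only monomials not divisible by $y$ are $1$ and $x$,
whence
$$\dim R(M)=\dim M+\dim xM+\dim R(yM),$$
and this gives exactness in the middle.

By Lemma \ref{rees}(a), both $R(M)$ and $R(yM)\oplus xM$ lie in $\add G$, and by
Lemma \ref{rees}(b) every homomorphism $G\to M$ lifts to $R(M)$. Lemma
\ref{criterion}(a) now yields $\gd\End_\Lambda(G)\le 3$.
\medskip

\noindent
{\bf (II) The lower bound.} We use the familiar Kronecker modules. For $d\ge 1$
put $V=k[T]/(T^d)$, and let $\Lambda$ act on $M_d=V\oplus V$ by
$$x(v,w)=(0,v),\qquad y(v,w)=(0,Tv).$$
Both $x$ and $y$ induce maps $M_d/xM_d\to xM_d$. The first is bijective, and
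$x^{-1}y$ is multiplication by $T$ on $M_d/xM_d=V$. A non-trivial direct sum
decomposition of $M_d$ would therefore induce one of the indecomposable
$k[T]$-module $V$. So the modules $M_d$ are indecomposable, and they have
distinct dimensions. By Lemma \ref{criterion}(b), $\repdim\Lambda\ge 3$.
\end{Proof}

\begin{Remark}
{\em The same proof gives representation dimension 3 for the quantum complete
intersections $k\langle x,y\rangle/(x^2,\,y^{2+n},\,yx-qxy)$ with
$0\ne q\in k$. These algebras have the same monomial basis, and they are
selfinjective for the same reason. The action $*$ is defined because the
relations are homogeneous in each variable. Since $xy^j$ and $y^jx$ differ by a
non-zero scalar, they have the same kernel and the same image on any module, and
$xM$ and $yM$ are submodules. Commutativity was not used in any other way.}
\end{Remark}

\end{document}
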